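\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Gin}{\mathrm{Gin}}
\newcommand{\Gins}{\mathrm{Gins}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\GL}{GL_n(K)}
\newcommand{\T}{\mathrm{Trans}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title[Flag complexes with a unique generic initial ideal]
{A short proof of Murai's classification of flag complexes with a unique generic initial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murai classified the graphs and the flag complexes whose exterior face ideal has the same generic initial ideal for all term orders, up to permutations of the variables. We give a short and elementary proof of his theorem over an arbitrary infinite field. One step holds for every homogeneous ideal of the exterior algebra: if the generic initial ideal is unique, then no other strongly stable ideal can be reached by repeatedly changing coordinates and taking initial ideals.
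\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simple proof of the main theorem of \cite{M}, which tells when the generic initial ideal of a graph or of a flag complex is independent of the term order.

Let $K$ be an infinite field, $V$ a $K$-vector space with basis $e_1,\dots,e_n$, and $E=\bigwedge V$. The \textit{monomials} of $E$ are the products $e_S=e_{s_1}\wedge\cdots\wedge e_{s_d}$, where $S=\{s_1<\cdots<s_d\}\subset[n]=\{1,\dots,n\}$. They are compared by the term orders of the polynomial ring in $n$ variables. We call a term order \textit{standard} if $e_1>\cdots>e_n$. For a homogeneous ideal $J\subset E$, we write $\init_\sigma(J)$ and $\Gin_\sigma(J)$ for its initial ideal and its generic initial ideal, and put
$$\Gins(J)=\{\Gin_\sigma(J):\sigma\text{ is a standard term order}\}.$$

A monomial ideal is \textit{strongly stable} if, together with $e_S$, it contains $e_{(S\setminus\{j\})\cup\{i\}}$ whenever $j\in S$, $i\notin S$ and $i<j$. Kalai \cite[Problem 7]{K} asked when a non-generic change of coordinates can produce no strongly stable initial ideal other than the generic one. In connection with this problem, Murai introduced the set $\T(J)$ of all strongly stable ideals that arise from $J$ by finitely many operations $I\mapsto\init_\sigma(\varphi(I))$. Here $\varphi\in\GL$ and the term order $\sigma$ are arbitrary, and may change at each step. We always have $\Gins(J)\subset\T(J)$.

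For a simplicial complex $\Gamma$ on $[n]$, the ideal $J_\Gamma$ is spanned by the $e_S$ with $S\notin\Gamma$. A graph $G$ on $[n]$, where $n\geq2$, gives two complexes: $G$ itself, consisting of the vertices and edges, and the \textit{flag complex} $\F(G)$, consisting of all cliques. We write $\overline G$ for the complement of $G$, $K_{a,b}$ for the complete bipartite graph, and $K_a\cup K_b$ for its complement. Three graphs play a special role, namely those with edge sets
$$(a)\ \ \{12,23,34\},\qquad (b)\ \ \{12,23,45\},\qquad (c)\ \ \{12,34,56\}$$
on $4$, $5$ and $6$ vertices respectively.

A graph is a \textit{near cone} with respect to $v$ if $v$ is adjacent to all other non-isolated vertices. It is a \textit{$k$-near cone} of $G'$ if $G'$ results from $k$ successive deletions of a vertex with respect to which the current graph is a near cone. A \textit{semi-complete} (resp.\ \textit{semi-complete bipartite}) graph is a complete (resp.\ complete bipartite) graph together with any number of isolated vertices.

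\begin{theorem}[Murai {\cite[Theorem 1.1]{M}}]\label{main}
For a graph $G$ on $[n]$, the following are equivalent.
\begin{itemize}
\item[(i)] $|\T(J_{\F(G)})|=1$;
\item[(ii)] $|\Gins(J_{\F(G)})|=1$;
\item[(iii)] $|\Gins(J_G)|=1$;
\item[(iv)] $|\T(J_G)|=1$;
\item[(v)] none of $(a)$, $(b)$, $(c)$ is an induced subgraph of $G$ or of $\overline G$;
\item[(vi)] for some $k\geq0$, $G$ is a $k$-near cone of a semi-complete bipartite graph or of a disjoint union of two semi-complete graphs.
\end{itemize}
\end{theorem}

The only proof known to us is the one in \cite{M}. It compares the lexicographic and reverse lexicographic orders in degree $2$ and proves a duality between them. It imports the computations of algebraic shifting by Kalai \cite{Kh} and Nevo \cite{N}, reaches higher degrees through regularity and Fr\"oberg's theorem, and ends with a long case analysis of graphs. We need none of these steps. Our starting point is the following general statement.

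\begin{theorem}\label{general}
For every homogeneous ideal $J\subset E$, one has $|\Gins(J)|=1$ if and only if $|\T(J)|=1$.
\end{theorem}

In \cite{M} this equivalence is proved for the component of degree $2$, and it is obtained for flag complexes as an outcome of the classification. We have not found the general case in the literature. Having it first allows us to prove uniqueness with generic matrices alone, and to disprove uniqueness with combinatorial shifting alone. The second theorem of \cite{M}, on edge ideals in the polynomial ring, is not treated here.

The plan is as follows. Theorem \ref{general} is proved in \S2. In \S3 we show that (iv) implies (v). In \S4 we compute the generic initial ideals that occur. The pieces are assembled in \S5.

\section{Ideals with a unique generic initial ideal}

We begin with the standard facts which we use without proof; see \cite[\S1]{AHH} and \cite[\S5.2]{HH}, and for (ii) also \cite[Lemma 2.1]{Mj}. A matrix $\varphi=(a_{ij})$ acts on $E$ by $\varphi(e_j)=\sum_ia_{ij}e_i$, and ``generic'' means ``in a nonempty Zariski open set''.

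\begin{lemma}\label{standard}
Let $J\subset E$ be a homogeneous ideal and $\sigma$ a term order.
\begin{itemize}
\item[(i)] The monomials outside $\init_\sigma(J)$ form a basis of $E/J$. In particular, $J$ and $\init_\sigma(J)$ have the same Hilbert function.
\item[(ii)] There are integers $\omega_1,\dots,\omega_n$ such that, for $|S|=|T|$, one has $e_S>_\sigma e_T$ if and only if $\omega(S)>\omega(T)$, where $\omega(S)=\sum_{i\in S}\omega_i$.
\item[(iii)] The ideal $\init_\sigma(\varphi(J))$ is constant for generic $\varphi\in\GL$; this is $\Gin_\sigma(J)$. If $\sigma$ is standard, then $\Gin_\sigma(J)$ is strongly stable, and it equals $\init_\sigma(\psi(J))$ for a generic upper triangular matrix $\psi$.
\end{itemize}
\end{lemma}

For $S,T\subset[n]$ of the same size, write $T\succeq S$ if $|T\cap[k]|\leq|S\cap[k]|$ for all $k$. Equivalently, for each $i$ the $i$-th smallest element of $T$ is at least that of $S$. Let $E_{\succeq S}$ be the span of the $e_T$ with $T\succeq S$. A strongly stable ideal which contains such an $e_T$ also contains $e_S$. Hence, for a homogeneous ideal $I$,
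\begin{equation}\label{detect}
I\cap E_{\succeq S}\neq0\ \text{ and }\ \init_\sigma(I)\text{ strongly stable}\quad\Longrightarrow\quad e_S\in\init_\sigma(I).
\end{equation}

We say that $J$ \textit{forces} $S$ if $\varphi(J)\cap E_{\succeq S}\neq0$ for every $\varphi\in\GL$. The next lemma uses the usual degeneration of an ideal to its initial ideal, as in Conca \cite{C} and Murai \cite[\S2]{Mj}.

\begin{lemma}\label{force}
If $\varphi(J)\cap E_{\succeq S}\neq0$ for generic $\varphi$, then $e_S$ belongs to every ideal in $\T(J)$.
\end{lemma}

\begin{proof}
Let $d=|S|$ and let $f_1,\dots,f_m$ be a basis of $J_d$. The condition $\varphi(J)\cap E_{\succeq S}\neq0$ says that $\varphi(f_1),\dots,\varphi(f_m)$ are linearly dependent modulo $E_{\succeq S}$. This is the vanishing of certain minors, which are polynomials in the entries of $\varphi$ and the coefficients of the $f_i$. Since it holds for generic $\varphi$, it holds for all $\varphi$. Thus $J$ forces $S$, and so does every $\varphi(J)$.

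We claim that $\init_\sigma(J)$ forces $S$ for any term order $\sigma$. Choose the $f_i$ monic, with distinct initial monomials $e_{S_i}$. Take $\omega$ as in Lemma \ref{standard} (ii), and for $t\neq0$ define $\delta_t\in\GL$ by $\delta_t(e_j)=t^{-\omega_j}e_j$. Then $f_i(t)=t^{\omega(S_i)}\delta_t(f_i)$ is a polynomial in $t$ with $f_i(0)=e_{S_i}$. Fix $\varphi\in\GL$. For $t\neq0$ the elements $\varphi(f_i(t))$ form a basis of $\varphi\delta_t(J_d)$, so they are dependent modulo $E_{\succeq S}$. As $K$ is infinite, the same holds at $t=0$. This proves the claim.

By iteration, every ideal in $\T(J)$ forces $S$, and hence contains $e_S$ by (\ref{detect}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Since $\Gins(J)\subset\T(J)$, it is enough to show that $\Gins(J)=\{M\}$ implies $\T(J)=\{M\}$. For $k\in[n]$, let $\sigma_k$ be the standard term order which compares monomials first by degree, then by their degree in $e_1,\dots,e_k$, and then lexicographically. For generic $\varphi$ we have $\init_{\sigma_k}(\varphi(J))=M$ for all $k$.

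Let $e_S\in M$. By Lemma \ref{standard} (i), $\varphi(J)$ contains a homogeneous element
$$f=e_S+\sum_{e_T\notin M}c_Te_T\qquad(c_T\in K).$$
For each $k$, the initial monomial of $f$ under $\sigma_k$ lies in $M$, so it is $e_S$. Therefore $c_T\neq0$ implies $|T\cap[k]|\leq|S\cap[k]|$ for all $k$; that is, $f\in E_{\succeq S}$. By Lemma \ref{force}, every $J'\in\T(J)$ contains $e_S$. So $M\subset J'$, and equality holds because the Hilbert functions agree.
\end{proof}

\section{Compressions and induced subgraphs}

In this section we prove (iv) $\Rightarrow$ (v) of Theorem \ref{main} by combinatorial shifting, which goes back to Erd\H{o}s, Ko and Rado \cite{EKR}. The chordal graphs with a unique combinatorial shift were determined earlier in \cite[\S4]{Mf}.

Let $x\neq y$ be vertices of a graph $H$. The \textit{compression} $C_{xy}H$ is obtained by replacing the edge $yz$ with $xz$ for every $z\notin\{x,y\}$ which is adjacent to $y$ but not to $x$. Note that $\overline{C_{xy}H}=C_{yx}\overline H$.

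Compressions are operations of the kind allowed in $\T$ (cf.\ \cite[Lemma 8.3]{H}). Indeed, let $\varphi$ send $e_y$ to $e_x+e_y$ and fix the other basis vectors, and let $e_x>_\sigma e_y$. Then $\varphi$ fixes every quadratic monomial except the $e_y\wedge e_z$ with $z\neq x$, and it preserves each plane $\mathrm{span}\{e_x\wedge e_z,e_y\wedge e_z\}$. Looking at these planes one at a time gives
\begin{equation}\label{compress}
\init_\sigma(\varphi(J_{\overline H}))=J_{\overline{C_{xy}H}}.
\end{equation}

Write $N(x)$ for the set of neighbors of $x$. A graph is \textit{threshold} \cite{CH} if, for all $x\neq y$, one of $N(x)\setminus\{y\}$ and $N(y)\setminus\{x\}$ contains the other. This property is preserved by complementation. If we number the vertices of a threshold graph $T$ by non-increasing degree, then $T$ becomes \textit{shifted}, that is, $N(y)\setminus\{x\}\subset N(x)$ whenever $x<y$. In that case each $N(x)$ is an initial segment of the vertices other than $x$, and $J_{\overline T}$ is strongly stable.

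Let $D(H)$ be the set of non-increasing degree sequences of the threshold graphs which can be obtained from $H$ by compressions. Taking complements gives $|D(H)|=|D(\overline H)|$. By (\ref{compress}), followed by a permutation of the variables, different members of $D(\overline G)$ yield different members of $\T(J_G)$. Hence
\begin{equation}\label{lower}
|D(G)|=|D(\overline G)|\leq|\T(J_G)|.
\end{equation}

The next lemma replaces \cite[Lemma 3.7]{M}. As there, we first shift $H-v$ and the neighborhood of $v$. The point is that the resulting graph is already threshold.

\begin{lemma}\label{delete}
For every vertex $v$ of $H$, one has $|D(H-v)|\leq|D(H)|$.
\end{lemma}

\begin{proof}
Let $t$ be the degree of $v$. Let $T$ be a threshold graph obtained from $H-v$ by compressions. Number its vertices $1,\dots,m$ so that their degrees satisfy $d_1\geq\cdots\geq d_m$.

A compression $C_{xy}$ with $x,y\neq v$ commutes with the deletion of $v$ and preserves the degree of $v$. So $H$ compresses to a graph consisting of $T$ and $t$ edges at $v$. If $x<y$ and $v$ is adjacent to $y$ but not to $x$, then $C_{xy}$ fixes $T$ and replaces $yv$ with $xv$. Repeating this, we reach the graph $T^+$ with $T^+-v=T$ and $N(v)=[t]$.

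The graph $T^+$ is threshold. Indeed, $N(y)\setminus\{x\}\subset N(x)$ still holds for $1\leq x<y\leq m$, while $N(v)\setminus\{x\}$ and $N(x)\setminus\{v\}$ are both initial segments of $[m]\setminus\{x\}$. The degrees of $T^+$ are $t$ and
$$d_1+1,\ \dots,\ d_t+1,\ d_{t+1},\ \dots,\ d_m.$$
They determine $(d_1,\dots,d_m)$, as in the Havel--Hakimi algorithm: remove one copy of $t$ and subtract $1$ from the $t$ largest remaining terms. Thus $D(H-v)$ injects into $D(H)$.
\end{proof}

The reduction of $(c)$ to $(b)$ and of $(b)$ to $(a)$ in the next proof is taken from \cite[Proposition 5.1]{M}.

\begin{proposition}\label{necessary}
If $(a)$, $(b)$ or $(c)$ is an induced subgraph of $G$ or of $\overline G$, then $|\T(J_G)|>1$.
\end{proposition}

\begin{proof}
By (\ref{lower}) and Lemma \ref{delete}, it suffices to show $|D(H)|>1$ when $H$ is one of the three graphs. The compressions $C_{23}$ and $C_{14}$ turn $(a)$ into $\{12,23,24\}$ and $\{12,23,13\}$. These are threshold graphs with different degree sequences. The compression $C_{34}$ turns $(b)$ into a copy of $(a)$ and an isolated vertex, and $C_{23}$ turns $(c)$ into a copy of $(b)$ and an isolated vertex. So Lemma \ref{delete} settles these two cases as well.
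\end{proof}

\section{Complete bipartite graphs and their complements}

In this section we compute generic initial ideals for all standard term orders at once. For the reverse lexicographic order, the answers for $K_{a,b}$ and $K_a\cup K_b$ are known from Kalai \cite[Theorem 6.1]{Kh} and Nevo \cite{N}. The idea of splitting generic vectors along the bipartition already occurs in Kalai's argument.

\begin{proposition}\label{base}
If $G$ is $K_a\cup K_b$ or $K_{a,b}$, then $|\Gins(J_{\F(G)})|=1$.
\end{proposition}

\begin{proof}
Assume $1\leq a\leq b$ and $n=a+b$. Let $J=J_{\F(G)}$ and $V_k=\mathrm{span}\{e_k,\dots,e_n\}$. Note that $V_k\wedge V_l=E_{\succeq\{k,l\}}$ for $k<l$.

Fix a standard term order $\sigma$ and a generic $\varphi$, and put $M=\init_\sigma(\varphi(J))=\Gin_\sigma(J)$. The two parts of the vertex set span two coordinate subspaces; let $A$ and $B$ be their images under $\varphi$, of dimensions $a$ and $b$. Write $u=u_A+u_B$ according to $V=A\oplus B$. Since $\dim V_{b+1}=a$, genericity gives
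$$V_{b+1}\cap A=V_{b+1}\cap B=0.$$
So both $u\mapsto u_A$ and $u\mapsto u_B$ are injective on $V_{b+1}$. For $k\leq a$ and $l>b$, let
$$U_{k,l}=\{u\in V_l:u_A\in V_k\}.$$
It is cut out of $V_l$ by $k-1$ linear equations, so $\dim U_{k,l}\geq n+2-k-l$. For $u\in U_{k,l}$ we also have $u_B=u-u_A\in V_k$.
\medskip

\noindent\textbf{[Case 1]} Let $G=K_a\cup K_b$. Then $\varphi(J)\supset A\wedge B$, and $\dim(E/J)_d=\binom ad+\binom bd$ for $d\geq1$. For $1\leq k\leq a$, take a nonzero $u\in U_{k,n+1-k}$. Then
$$0\neq u_A\wedge u_B=u_A\wedge u\in\varphi(J)\cap(V_k\wedge V_{n+1-k}),$$
so $e_k\wedge e_{n+1-k}\in M$ by (\ref{detect}). Since $M$ is strongly stable, it contains the ideal
$$L=(e_k\wedge e_j:1\leq k\leq a,\ k<j\leq n+1-k).$$
Let $e_S\notin L$ have degree $d\geq1$, and let $k=\min S$. Either $k>a$, or the other $d-1$ elements of $S$ are among the last $k-1$ elements of $[n]$. Hence
$$\dim(E/L)_d\leq\binom bd+\sum_{k=1}^a\binom{k-1}{d-1}=\binom bd+\binom ad=\dim(E/M)_d.$$
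Thus $M=L$, which does not depend on $\sigma$.
\medskip

\noindent\textbf{[Case 2]} Let $G=K_{a,b}$. Then $J$ is zero in degrees $\leq1$ and equals $E$ in degrees $\geq3$, while $\varphi(J_2)=\bigwedge^2A\oplus\bigwedge^2B$. Since $B\cap V_{b+1}=0$, the space $B$ has a basis with initial monomials $e_1,\dots,e_b$. Taking products, we get $e_i\wedge e_j\in M$ for $i<j\leq b$. For $1\leq k<a$, take linearly independent $u,w\in U_{k,n-k}$. Then $u_A\wedge w_A\neq0$, and so
$$0\neq u_A\wedge w_A-u_B\wedge w_B=u_A\wedge w+w_B\wedge u\in\varphi(J)\cap(V_k\wedge V_{n-k}).$$
By (\ref{detect}) and strong stability, $e_i\wedge e_{n-k}\in M$ for all $i\leq k$. As $n-k>b$, we have found
$$\binom b2+\sum_{k=1}^{a-1}k=\binom b2+\binom a2=\dim J_2$$
distinct monomials in $M_2$. They span $M_2$ and do not depend on $\sigma$.
\end{proof}

A vertex is \textit{dominating} if it is adjacent to all other vertices. For the reverse lexicographic order, the first case of the next proof is the familiar fact that shifting commutes with cones \cite[\S2]{K}.

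\begin{lemma}\label{add}
Let $v$ be a dominating or an isolated vertex of $G$. If $|\Gins(J_{\F(G-v)})|=1$, then $|\Gins(J_{\F(G)})|=1$.
\end{lemma}

\begin{proof}
Let $J=J_{\F(G)}$ and $I=J_{\F(G-v)}\subset E'$, where $E'$ is the exterior algebra on the $e_i$ with $i\neq v$. Renumbering the vertices does not change generic initial ideals. So we may assume $v=n$ if $v$ is dominating, and $v=1$ if $v$ is isolated. Let $\sigma$ be a standard term order and $\psi$ a generic upper triangular matrix. Deleting the $v$-th row and column of $\psi$ gives a generic upper triangular matrix $\psi'$ acting on $E'$. We apply Lemma \ref{standard} (iii) to both.

If $v=n$ is dominating, then $J=IE$, and $\psi$ agrees with $\psi'$ on $E'$. Hence $\psi(J)=\psi'(I)E=\psi'(I)\oplus(\psi'(I)\wedge e_n)$, and $\Gin_\sigma(J)=\Gin_\sigma(I)E$.

If $v=1$ is isolated, then $J=I\oplus P$, where $P$ is spanned by the monomials of degree $\geq2$ involving $e_1$. We have $\psi(P)=P$, and $\psi(f)-\psi'(f)\in P$ for $f\in I$. Hence $\psi(J)=\psi'(I)\oplus P$, and $\Gin_\sigma(J)=\Gin_\sigma(I)\oplus P$.

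In both cases $\Gin_\sigma(J)$ is determined by $\Gin_\sigma(I)$.
\end{proof}

\section{The proof of Theorem \ref{main}}

It is convenient to pass through one more condition:
\begin{itemize}
\item[(vii)] $G$ is obtained from some $K_{a,b}$ or $K_a\cup K_b$, where $a,b\geq1$, by successively adding isolated or dominating vertices.
\end{itemize}
We will derive it from a classical lemma, whose proof we recall for completeness.

\begin{lemma}[Seinsche \cite{S}]\label{cograph}
If a graph $G$ with at least two vertices has no induced copy of $(a)$, then $G$ or $\overline G$ is disconnected.
\end{lemma}

\begin{proof}
We use induction, the case of two vertices being clear. Suppose that $G$ and $\overline G$ are both connected, and fix a vertex $v$. Since $(a)$ is self-complementary, we may assume by induction that $G-v$ is disconnected. The vertex $v$ has a neighbor in every component of $G-v$, and a non-neighbor in some component $C$. So $C$ has an edge $xy$ with $x\in N(v)$ and $y\notin N(v)$. If $z\in N(v)$ lies in another component, then $z,v,x,y$ is an induced path, a contradiction.
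\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} gives (i) $\Leftrightarrow$ (ii) and (iii) $\Leftrightarrow$ (iv). We have (ii) $\Rightarrow$ (iii), because $J_G$ agrees with $J_{\F(G)}$ in degrees $\leq2$ and with $E$ in degrees $\geq3$. Proposition \ref{necessary} gives (iv) $\Rightarrow$ (v). Proposition \ref{base} and Lemma \ref{add} give (vii) $\Rightarrow$ (ii). It remains to prove that (v), (vi) and (vii) are equivalent.
\medskip

(v) $\Rightarrow$ (vii). If $n=2$, then $G$ is $K_{1,1}$ or $K_1\cup K_1$. By induction on $n$, we may assume that $G$ has no isolated and no dominating vertex. Both conditions are invariant under complementation, so by Lemma \ref{cograph} we may also assume that $G$ is disconnected. Every component has an edge. Since $(c)$ is excluded, there are exactly two components. If one of them were not complete, it would contain an induced path on three vertices, and this path would form $(b)$ with an edge of the other. Hence $G=K_a\cup K_b$.
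\medskip

(vii) $\Rightarrow$ (vi). Delete the vertices that were added as dominating vertices, starting with the latest. When $v$ is about to be deleted, its only non-neighbors are vertices that were added after $v$ as isolated vertices, and these are now isolated again. So the current graph is a near cone with respect to $v$. What remains at the end is $K_{a,b}$ or $K_a\cup K_b$ together with isolated vertices.
\medskip

(vi) $\Rightarrow$ (v). Suppose that $G$ has an induced subgraph $X$ which is $(a)$, $(b)$, $(c)$ or the complement of one of them. Then $X$ has no isolated and no dominating vertex. So $X$ avoids $v$ whenever it is an induced subgraph of a near cone with respect to $v$. By (vi), it follows that $X$ is an induced subgraph of some $K_{a,b}$ or $K_a\cup K_b$, and then the same is true of $\overline X$. But each of $(a)$, $(b)$, $(c)$ contains an induced $K_1\cup K_2$, which $K_{a,b}$ does not. Each also contains an induced path on three vertices or three independent vertices, which $K_a\cup K_b$ does not. This is a contradiction.
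\end{proof}

\end{document}
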